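\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\xa}{(\underline{X},\underline{A})}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\rh}{\widetilde{h}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lee}{\mathsf{e}}

\begin{document}

\title{A comparison map for polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N20, 57S12. Secondary: 55N45, 55U25}
\keywords{polyhedral products, generalized cohomology, links, Mayer--Vietoris sequence}

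\begin{abstract}
Bahri, Bendersky, Cohen and Gitler used a spectral sequence to decompose the generalized cohomology of a polyhedral product $Z(K;\xa)$ into summands indexed by links in $K$. This article gives a short, elementary proof of their theorem. It has three parts.
\begin{enumerate}
\item The maps from a pair $(X,A)$ to $(X,X)$, $(X/A,*)$ and $(CA,A)$ give a formula for the decomposition.
\item For a simplex this formula is the K\"unneth isomorphism, and the Mayer--Vietoris sequence gives the theorem for every $K$.
\item The same formula yields the splitting of the spectral sequence and the cup product.
\end{enumerate}
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $h^*$ be a multiplicative cohomology theory. Under a freeness condition, Bahri, Bendersky, Cohen and Gitler \cite[Theorem 5.4]{bbcg} compute the $h^*$-cohomology of the polyhedral product $Z(K;\xa)$, and of the polyhedral smash product $\Zh(K;\xa)$, from two kinds of data:
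\begin{enumerate}
\item the restriction maps $h^*(X_i)\to h^*(A_i)$, and
\item the full subcomplexes of the links of $K$.
\end{enumerate}
Their result is Theorem \ref{thm:main} below. To prove it they construct a spectral sequence, determine all of its differentials, and split it into pieces. Each piece is then identified with the spectral sequence of an auxiliary polyhedral product, which is evaluated by the wedge lemma of \cite{bbcg1}.

The proof given here, in Sections \ref{sec:map} and \ref{sec:proof}, writes down the isomorphism at the outset. It is assembled from maps of spaces and external products, so it commutes with Mayer--Vietoris sequences and needs to be checked only for a simplex. Differentials and extension problems do not arise. Neither the wedge lemma nor the stable splitting of \cite{bbcg1} is used.

Other proofs are known for ordinary homology and cohomology. Qibing Zheng \cite{zheng} replaces the cellular chains of each pair by a smaller complex and analyzes their tensor products. His work is the closest to this article: the three model pairs of Section \ref{sec:map} are topological counterparts of the three summands in \cite[Definition 4.2]{zheng}. Bahri, Bendersky, Cohen and Gitler later split the polyhedral smash products of wedge decomposable pairs, and passed to general pairs by a filtration argument \cite{cartan} and by infinite symmetric products \cite{symm}. Each of these proofs first constructs a substitute for $(X_i,A_i)$ which splits. The present argument omits that step, and applies to a generalized theory without change. Its final induction is the classical one from the proof of the Leray--Hirsch theorem.

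\section{\bf Definitions, and the main result}\label{sec:definitions}

Products of CW complexes carry the compactly generated topology. The theory $h^*$ satisfies the wedge axiom. Its coefficient ring, also written $h^*$, is graded commutative, and all tensor products are taken over this ring. The external product is associative, unital and bilinear, and satisfies $\delta(n\times y)=\delta n\times y$ for coboundaries in the first variable.

\begin{defin}
Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, that is, a non-empty family of subsets of $[m]$ closed under passage to subsets. Let $\xa=\{(X_i,A_i)\}_{i=1}^m$ be based CW pairs. For $\tau\subset[m]$ put
\[
D(\tau)=U_1\times\dots\times U_m,\qquad \Dh(\tau)=U_1\wedge\dots\wedge U_m,\qquad
U_i=\begin{cases}X_i& i\in\tau,\\ A_i& i\notin\tau.\end{cases}
\]
The \emph{polyhedral product} and the \emph{polyhedral smash product} are
\[
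Z(K;\xa)=\bigcup_{\tau\in K}D(\tau),\qquad \Zh(K;\xa)=\bigcup_{\tau\in K}\Dh(\tau).
\]
They are abbreviated to $Z(K)$ and $\Zh(K)$.
\end{defin}

Write the exact sequence of the $i$-th pair as
\[
\cdots\xrightarrow{\delta}\rh^*(X_i/A_i)\xrightarrow{\ell}h^*(X_i)\xrightarrow{\iota}h^*(A_i)\xrightarrow{\delta}\cdots.
\]

\begin{defin}[{\cite[Definition 2.2]{bbcg}}]
The family $\xa$ satisfies the \emph{strong freeness condition} if there are free submodules
\[
1\in B_i\subset h^*(X_i),\qquad C_i\subset\rh^*(X_i/A_i),\qquad E_i\subset h^*(A_i)
\]
such that $\iota$ is injective on $B_i$, $\ell$ is injective on $C_i$, and
\begin{equation}\label{eq:split}
h^*(X_i)=B_i\oplus\ell C_i,\qquad h^*(A_i)=\iota B_i\oplus E_i.
\end{equation}
The remaining condition in \cite{bbcg}, that $\rh^*(X_i/A_i)=C_i\oplus\delta E_i$, follows by exactness.
\end{defin}

Subtracting from each element of $E_i$ its value at the base point, we may assume that $E_i\subset\rh^*(A_i)$. Put $\widetilde B_i=B_i\cap\rh^*(X_i)$. Then $B_i=h^*\cdot1\oplus\widetilde B_i$, so $\widetilde B_i$ is projective, and
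\begin{equation}\label{eq:redsplit}
\rh^*(X_i)=\widetilde B_i\oplus\ell C_i,\qquad \rh^*(A_i)=\iota\widetilde B_i\oplus E_i.
\end{equation}

As in \cite[Section 4]{bbcg}, we work with spaces to which the K\"unneth theorem applies. This means that the external products
\begin{equation}\label{eq:kunneth}
\bigotimes_{i=1}^m\rh^*(U_i)\to\rh^*(\Dh(\tau)),\qquad
\bigotimes_{i=1}^m h^*(U_i)\to h^*(D(\tau))
\end{equation}
are isomorphisms for $\tau\in K$. Only the first is needed for $\Zh(K)$, and only the second for $Z(K)$.

\begin{defin}
Let $\sigma\subset I\subset[m]$ with $\sigma\in K$. Put
\begin{gather*}
N(I,\sigma)=\{\rho\subset[m]-I \mid \rho\cup\sigma\in K\},\\
E^{[m]-I}=\bigotimes_{i\notin I}E_i,\qquad
Y^{I,\sigma}=\bigotimes_{i\in\sigma}C_i\otimes\bigotimes_{i\in I-\sigma}B_i.
\end{gather*}
Define $\widetilde Y^{I,\sigma}$ in the same way with $\widetilde B_i$ in place of $B_i$. The symbol $\Sigma$ denotes unreduced suspension, based at a pole, with $\Sigma\emptyset=S^0$.
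\end{defin}

The main result is stated next.

\begin{thm}[{\cite[Theorem 5.4]{bbcg}}]\label{thm:main}
Suppose that $\xa$ satisfies the strong freeness condition and that the K\"unneth theorem \eqref{eq:kunneth} applies. There are isomorphisms of graded $h^*$-modules
\begin{enumerate}
\item $\displaystyle \rh^*(\Zh(K;\xa))\cong\bigoplus_{I,\sigma}E^{[m]-I}\otimes\rh^*(\Sigma|N(I,\sigma)|)\otimes\widetilde Y^{I,\sigma}$, and
\item $\displaystyle h^*(Z(K;\xa))\cong\bigoplus_{I,\sigma}E^{[m]-I}\otimes\rh^*(\Sigma|N(I,\sigma)|)\otimes Y^{I,\sigma}$,
\end{enumerate}
where the sums run over $\sigma\subset I\subset[m]$ with $\sigma\in K$. They are natural for inclusions of simplicial complexes on $[m]$.
\end{thm}

\begin{remark}
The K\"unneth theorem is invoked in the proof in \cite{bbcg} without being listed as a hypothesis. Listing it loses nothing. It is automatic for finite CW pairs and any $h^*$, and for pairs with ordinary cohomology of finite type (Lemma \ref{lem:kunneth}). For infinite complexes and arbitrary $h^*$ the statement is false without it (Example \ref{exm:kunneth}).
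\end{remark}

\section{\bf The comparison map}\label{sec:map}

This section constructs the map which induces the isomorphism of Theorem \ref{thm:main}. By definition, a point of $X_1\wedge\dots\wedge X_m$ other than the base point satisfies
\begin{equation}\label{eq:member}
x_1\wedge\dots\wedge x_m\in\Zh(K)\iff\{i\mid x_i\notin A_i\}\in K.
\end{equation}
In particular, $K\mapsto\Zh(K)$ preserves unions and intersections.

Let $D^1=[0,\infty]$ and $S^0=\{0,\infty\}$, both based at $\infty$. The cone $CA_i=D^1\wedge A_i$ is contractible, so the inclusion of $A_i=S^0\wedge A_i$ in it extends to a map
\[
r_i:X_i\to CA_i.
\]
For a pair $P=(P',P'')$ and a space $T$, write $P\wedge T=(P'\wedge T,P''\wedge T)$. To each of three labels $\alpha\in\{\lb,\lc,\lee\}$ the following table attaches a model pair $P^\alpha$, a space $T_i^\alpha$, a module $M_i^\alpha\subset\rh^*(T_i^\alpha)$, and a map of pairs $f_i^\alpha:(X_i,A_i)\to P^\alpha\wedge T_i^\alpha$.
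\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
\alpha&P^\alpha&T_i^\alpha&M_i^\alpha&f_i^\alpha\\ \hline
\lb&(S^0,S^0)&X_i&\widetilde B_i&\text{the inclusion }(X_i,A_i)\to(X_i,X_i)\\
\lc&(S^0,*)&X_i/A_i&C_i&\text{the quotient map }(X_i,A_i)\to(X_i/A_i,*)\\
\lee&(D^1,S^0)&A_i&E_i&r_i:(X_i,A_i)\to(CA_i,A_i)
\end{array}
\]

For a word $\lambda=(\lambda_1,\dots,\lambda_m)\in\{\lb,\lc,\lee\}^m$ put
\[
L_\lambda(K)=\Zh(K;\{P^{\lambda_i}\}_{i=1}^m),\qquad
T_\lambda=\bigwedge_{i=1}^mT_i^{\lambda_i},\qquad
M_\lambda=\bigotimes_{i=1}^mM_i^{\lambda_i}.
\]
Smash the maps $f_i^{\lambda_i}$ together and move the factors $T_i^{\lambda_i}$ to the right. The resulting map on $X_1\wedge\dots\wedge X_m$ does not depend on $K$. Since the $f_i^{\lambda_i}$ are maps of pairs, it restricts for every $K$ to a map
\[
f_\lambda:\Zh(K)\to L_\lambda(K)\wedge T_\lambda.
\]

\begin{defin}\label{def:phi}
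For $n\in\rh^*(L_\lambda(K))$ and $y_i\in\rh^*(T_i^{\lambda_i})$ let
\[
\phi_\lambda(n;y_1,\dots,y_m)=f_\lambda^*(n\times y_1\times\dots\times y_m).
\]
Restricting to $y_i\in M_i^{\lambda_i}$ and summing over all words gives the \emph{comparison map}
\[
\Phi_K:\bigoplus_\lambda\rh^*(L_\lambda(K))\otimes M_\lambda\to\rh^*(\Zh(K)).
\]
\end{defin}

Words correspond bijectively to pairs $\sigma\subset I\subset[m]$ by
\[
\sigma=\{i\mid\lambda_i=\lc\},\qquad I=\{i\mid\lambda_i\neq\lee\}.
\]
The spaces $L_\lambda(K)$ are identified next. Homeomorphisms of this kind go back to David Stone; see \cite{ngompe}.

\begin{lem}\label{lem:link}
The space $L_\lambda(K)$ is a point if $\sigma\notin K$, and is homeomorphic to $\Sigma|N(I,\sigma)|$ if $\sigma\in K$.
\end{lem}

\begin{proof}
A point other than the base point has coordinate $0$ at each $i\in I$, and its other coordinates form a vector $t\in[0,\infty)^{[m]-I}$. By \eqref{eq:member}, the compact space $L_\lambda(K)$ is the one-point compactification of
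\[
\big\{\,t \;\big|\; \sigma\cup\{i\mid t_i\ne0\}\in K\,\big\}.
\]
This set is empty if $\sigma\notin K$. Otherwise it is the infinite cone on $|N(I,\sigma)|$ with vertex $0$, and adding the point at infinity gives the suspension.
\end{proof}

\section{\bf The cohomology of the polyhedral product}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:link}, the domain of $\Phi_K$ is the right side of (1), up to the order of the tensor factors. We show that $\Phi_K$ is an isomorphism by induction on the number of faces of $K$.

Suppose first that $K$ consists of all subsets of one set $\tau$, possibly empty. Then $\Zh(K)=\Dh(\tau)$, and $L_\lambda(K)$ is a smash product whose $i$-th factor is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
&\lambda_i=\lb&\lambda_i=\lc&\lambda_i=\lee\\ \hline
i\in\tau&S^0&S^0&D^1\\
i\notin\tau&S^0&*&S^0
\end{array}
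\]
A factor $D^1$ or $*$ makes $L_\lambda(K)$ contractible. So the only words which contribute are those with $\lambda_i\in\{\lb,\lc\}$ for $i\in\tau$ and $\lambda_i\in\{\lb,\lee\}$ for $i\notin\tau$. For these, $L_\lambda(K)=S^0$, and $f_\lambda$ is a smash product of identity maps, quotient maps $X_i\to X_i/A_i$ and inclusions $A_i\to X_i$. Hence $\Phi_K$ is the external product
\[
\bigotimes_{i\in\tau}(\widetilde B_i\oplus\ell C_i)\otimes\bigotimes_{i\notin\tau}(\iota\widetilde B_i\oplus E_i)\to\rh^*(\Dh(\tau)),
\]
with the factors taken in the order of $[m]$. This is an isomorphism by \eqref{eq:redsplit} and \eqref{eq:kunneth}.

Any other $K$ has at least two maximal faces, and so is the union of two proper subcomplexes $K'$ and $K''$. By \eqref{eq:member}, this union gives Mayer--Vietoris sequences for $\Zh(K)$ and for each $L_\lambda(K)$. The latter remains exact when tensored with the projective module $M_\lambda$. External multiplication by a fixed class of $T_\lambda$ commutes with restrictions and coboundaries. So does $f_\lambda^*$, because $f_\lambda$ is a map of triads. Thus $\Phi$ is a map of long exact sequences. It is an isomorphism for $K'$, $K''$ and $K'\cap K''$ by induction, and hence for $K$ by the five lemma. This proves (1), with its naturality.

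For (2), adjoin a disjoint base point to each pair. Then
\[
\Zh(K;(\underline{X}_+,\underline{A}_+))=Z(K;\xa)_+,\qquad X_{i+}/A_{i+}=X_i/A_i,
\]
and \eqref{eq:split} is a decomposition of the form \eqref{eq:redsplit} for the new pairs. The same argument therefore applies, with $B_i$ in place of $\widetilde B_i$.
\end{proof}

The proof is now complete, and the rest of the article consists of consequences and complements. The first is \cite[Theorem 2.18]{bbcg}.

\begin{cor}
Take coefficients in a field. Suppose that the pairs have cohomology of finite type and that each $\iota:H^*(X_i)\to H^*(A_i)$ is onto. Then $H^*(X_1\times\dots\times X_m)\to H^*(Z(K))$ is onto, and its kernel is the ideal generated by the modules $\bigotimes_{i\in\sigma}\ell C_i$ with $\sigma\notin K$.
\end{cor}

\begin{proof}
Here $E_i=0$, and \eqref{eq:split} identifies $H^*(X_1\times\dots\times X_m)$ with the sum of the $M_\lambda$ over words in $\lb$ and $\lc$, using $B_i$ for $\widetilde B_i$. If $\sigma\in K$, then $L_\lambda(K)=S^0$ and restriction agrees with $\Phi_K$ on $M_\lambda$. If $\sigma\notin K$, then $L_\lambda(K)$ is a point and $M_\lambda$ restricts to zero. The latter summands form the stated ideal, since each $\ell C_i=\ker\iota$ is an ideal.
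\end{proof}

The spectral sequence of \cite{bbcg} can also be read off. List the subsets of $[m]$ by size and then lexicographically as $\sigma_0=\emptyset,\sigma_1,\dots$. Put $F_s=\Zh(K\cap\{\sigma_0,\dots,\sigma_s\})$ and $F_{-1}=*$. If $\sigma_s\notin K$ then $F_s=F_{s-1}$. Otherwise, by \eqref{eq:member}, $F_s/F_{s-1}$ is obtained from $\Dh(\sigma_s)$ by collapsing the points with $x_i\in A_i$ for some $i\in\sigma_s$. This finite filtration, natural in $K$ and in the pairs, gives the spectral sequence $\mathcal E_r(\Zh(K))\Rightarrow\rh^*(\Zh(K))$ of \cite[Theorem 2.15]{bbcg}, with
\[
\mathcal E_1=\bigoplus_{\sigma\in K}\rh^*\Big(\bigwedge_{i\in\sigma}X_i/A_i\wedge\bigwedge_{i\notin\sigma}A_i\Big).
\]
Adjoining base points gives the version for $Z(K)$.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, there is an isomorphism of spectral sequences
\[
\bigoplus_\lambda\mathcal E_r(L_\lambda(K))\otimes M_\lambda\cong\mathcal E_r(\Zh(K)),\qquad r\ge1.
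\]
\end{cor}

\begin{proof}
The $f_\lambda$ preserve filtrations and the $M_\lambda$ are projective, so Definition \ref{def:phi} gives a map of exact couples. It is an isomorphism for each $F_s$ by the theorem, and for each $F_s/F_{s-1}$ by the five lemma.
\end{proof}

\section{\bf The K\"unneth theorem}\label{sec:kunneth}

This section records when \eqref{eq:kunneth} holds. In \cite[Section 4]{bbcg} the K\"unneth theorem is applied to the summands of $\mathcal E_1$, which have $X_i/A_i$ where \eqref{eq:kunneth} has $X_i$. That form implies ours: apply the five lemma to the sequences of the pairs $(X_i,A_i)$, one coordinate at a time. The next lemma is standard; compare \cite[Section 3.2]{hatcher}.

\begin{lem}\label{lem:kunneth}
Suppose that all $h^*(X_i)$ and $h^*(A_i)$ are free. The maps \eqref{eq:kunneth} are isomorphisms in each of the following cases.
\begin{enumerate}
\item The $X_i$ are finite complexes.
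\item The modules $h^*(X_i)$ and $h^*(A_i)$ are finitely generated.
\item These modules have finitely many generators in each degree, and the coefficient ring vanishes below some degree $n_0$, as it does for ordinary cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be $X_i$ or $A_i$. By freeness,
\[
\rh^*(W)\otimes h^*(U)\to\rh^*(W\wedge U_+)
\]
is a map of cohomology theories in $W$, and it is an isomorphism for $W=S^0$. Such a map is an isomorphism for finite complexes $W$, and for all CW complexes if both theories satisfy the wedge axiom \cite{milnor}. The target does so.

In cases (2) and (3), $h^*(U)$ is a summand of the free module $F$ on the given generators. In each degree, $\rh^*(-)\otimes F$ is a finite sum of functors $\rh^k(-)$; in case (3) this is because the cohomology of every CW complex vanishes below degree $n_0$. So the source satisfies the wedge axiom as well.

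Splitting off the base point of $U$ gives the corresponding isomorphism for $W\wedge U$. Induction on the number of factors finishes the proof.
\end{proof}

For an arbitrary theory, having finitely many generators in each degree is not enough.

\begin{exm}\label{exm:kunneth}
Let $\Lambda$ be the graded $\mathbb F_2$-algebra with basis $1,v_1,v_2,\dots$, where $v_j$ has degree $-2\cdot4^j$ and $v_jv_k=0$ for all $j,k$. Put
\[
h^n(W)=\prod_{p\ge0}H^p(W;\Lambda^{n-p}),\qquad X=\bigvee_{k\ge1}S^{4^k}.
\]
The $k$-th factor of $\rh^n(X)=\prod_k\Lambda^{n-4^k}$ vanishes unless $|n|\ge4^k/2$. So this product is finite, and $\rh^*(X)$ is free with one generator in each degree $4^k$. Let $K$ be an edge and let both pairs be $(X,*)$. The strong freeness condition holds, and the right side of Theorem \ref{thm:main}(1) is the countable module $\rh^*(X)\otimes\rh^*(X)$. But $\rh^0(X\wedge X)$ contains the uncountable group $\prod_k\Lambda^{-2\cdot4^k}$.
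\end{exm}

\section{\bf Products}\label{sec:products}

The classes $\phi_\lambda(n;y_1,\dots,y_m)$ can be multiplied directly. In this section the external product is assumed graded commutative. The formulas are written for $\Zh(K)$, and they apply to $Z(K)$ after base points are adjoined.

Multiply labels by letting $\lb$ be a two-sided unit and setting $\lc\lc=\lc$ and $\lee\lee=\lee$. The products $\lc\lee$ and $\lee\lc$ are undefined. Words are multiplied letter by letter. If $\alpha\beta$ is defined, there are diagonal maps
\[
\Delta:T_i^{\alpha\beta}\to T_i^\alpha\wedge T_i^\beta,\qquad d:P^{\alpha\beta}\to P^\alpha\wedge P^\beta,
\]
where $(P',P'')\wedge(Q',Q'')$ means $(P'\wedge Q',P''\wedge Q'')$. The map $\Delta$ induces the usual absolute or relative cup product. The map $d$ is $t\mapsto t\wedge t$ if $\alpha=\beta=\lee$, and is the identity otherwise. The maps $d$ induce $L_{\lambda\mu}(K)\to L_\lambda(K)\wedge L_\mu(K)$. Write $n*n'$ for the pull-back of $n\times n'$ along this map. This pairing is a form of the $*$-product of \cite{bbcg3}, and does not depend on $\xa$.

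The following fact is used in both proofs below.
\begin{quote}
$(\dagger)$ Two maps of based pairs $(X_i,A_i)\to(Q',Q'')$ which agree on $A_i$ are homotopic relative to $A_i$ if $Q'$ is contractible. They then induce homotopic maps of polyhedral smash products.
\end{quote}

\begin{thm}\label{thm:product}
If $\lambda\mu$ is defined, then
\[
\phi_\lambda(n;y_1,\dots,y_m)\cup\phi_\mu(n';y_1',\dots,y_m')
=(-1)^\epsilon\phi_{\lambda\mu}(n*n';y_1y_1',\dots,y_my_m'),
\]
where $\epsilon=|n'|\sum_i|y_i|+\sum_{i<j}|y_i'||y_j|$. Otherwise the product is zero.
\end{thm}

\begin{proof}
Up to a shuffle, which contributes $(-1)^\epsilon$, the left side is the pull-back of $n\times n'\times(y_1\times y_1')\times\dots\times(y_m\times y_m')$ along the map induced by
\[
g_i:(X_i,A_i)\to P^\alpha\wedge P^\beta\wedge T_i^\alpha\wedge T_i^\beta,\qquad
x\mapsto f_i^\alpha(x)\wedge f_i^\beta(x),
\]
where $\alpha=\lambda_i$ and $\beta=\mu_i$. The right side is obtained in the same way from the maps $(d\wedge\Delta)f_i^{\alpha\beta}$. If neither label is $\lee$, these two maps are equal. If one label is $\lee$, the larger space of the target is contractible. In that case $g_i$ agrees on $A_i$ with $(d\wedge\Delta)f_i^{\alpha\beta}$ when $\alpha\beta$ is defined, and with the constant map when it is not. Apply $(\dagger)$.
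\end{proof}

The class $y_iy_i'$ need not lie in the chosen module $M_i^{\lambda_i\mu_i}$. It is brought back there by means of the maps
\[
P^\lc\xrightarrow{u}P^\lb\xrightarrow{v}P^\lee\xrightarrow{w}P^\lc\wedge S^1,
\]
where $u$ and $v$ are inclusions and $w$ is the quotient map $D^1\to D^1/S^0=S^1$. Fix $i$, together with the labels and classes in the other coordinates, and write $\phi_\alpha(n;y)$ when the $i$-th label is $\alpha$ and the $i$-th class is $y$. Applied in coordinate $i$, the maps $u,v,w$ induce maps of the spaces $L_\lambda(K)$, denoted by the same letters. Let $s=\delta(1)\in\rh^1(S^1)$.

\begin{prop}\label{prop:relations}
The following relations hold.
\begin{enumerate}
\item $\phi_\lb(n;\ell y)=\phi_\lc(u^*n;y)$ for $y\in\rh^*(X_i/A_i)$.
\item $\phi_\lee(n;\iota y)=\phi_\lb(v^*n;y)$ for $y\in\rh^*(X_i)$.
\item $\phi_\lc(n;\delta y)=(-1)^{|y_1|+\dots+|y_{i-1}|}\phi_\lee(w^*(n\times s);y)$ for $y\in\rh^*(A_i)$.
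\end{enumerate}
\end{prop}

\begin{proof}
Let $q:X_i\to X_i/A_i$ and $j:A_i\to X_i$ be the quotient map and the inclusion. Let $\bar r:X_i/A_i\to S^1\wedge A_i$ be induced by $r_i$, so that $\bar r^*(s\times y)=\delta y$ by naturality of $\delta$. The three relations follow, in order, from
\[
(1\wedge q)f_i^\lb=(u\wedge1)f_i^\lc,\qquad
(1\wedge j)f_i^\lee\simeq(v\wedge1)f_i^\lb,\qquad
(1\wedge\bar r)f_i^\lc=(w\wedge1)f_i^\lee.
\]
The equalities hold by definition, and the homotopy is $(\dagger)$ for the pair $(CX_i,X_i)$. The sign in (3) comes from moving $s$ past $y_1,\dots,y_{i-1}$.
\end{proof}

Decompose each $y_iy_i'$ by \eqref{eq:redsplit} or by $\rh^*(X_i/A_i)=C_i\oplus\delta E_i$. One application of Proposition \ref{prop:relations} in each coordinate then expresses the product in the summands of Theorem \ref{thm:main}. This determines the ring structure.

\begin{remark}
The answer involves products in $\rh^*(X_i/A_i)$. Some such information is necessary: Zheng \cite[Example 7.13]{zheng} showed that the ring is not determined by $K$ and the maps $H^*(X_i)\to H^*(A_i)$. The terms produced by relation (3) are absent from Theorem 6.1 of the arXiv version of \cite{bbcg}, and that statement needs to be amended.

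For example, let $X$ be the Hopf disc bundle over $S^2$, let $A=S^3$ be its boundary, and let $K$ be two points. Then $Z(K)=\partial(X\times X)$ is a closed orientable $7$-manifold. With generators $c\in C_i$ of degree $2$ and $e\in E_i$ of degree $3$, the group $H^2$ is spanned by $c\otimes1$ and $1\otimes c$, and $H^5$ by $c\otimes e$ and $e\otimes c$. If $c^2$ is computed in $H^*(X)$, as prescribed there, all products $H^2\otimes H^5\to H^7$ vanish, contrary to Poincar\'e duality. Theorem \ref{thm:product} computes $c^2$ in $X/A=\mathbb{C}P^2$, where it equals $\pm\delta e$.
\end{remark}

\end{document}
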